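\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Inverse scattering for the Hartree equation]
{Inverse scattering for the Hartree equation with large potentials and Coulomb tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct the external potential and the pair interaction of the three dimensional Hartree equation from the outgoing momentum distributions of solutions with small mass. Each potential may be the sum of a Coulomb tail and a singular short-range part. No condition is imposed on size, sign or spectrum, and no outgoing phase is used. In particular, we obtain formulas for the parameters of Yukawa potentials that hold for all charges and all screening constants, including zero.
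\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the recovery of $V$ and $W$ from scattering data for the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u-Vu-(W*|u|^2)u=0,\qquad (t,x)\in\R\times\R^3. \tag{NLS}
\end{equation}
The external potential $V$ is real, and the pair interaction $W$ is real and even. The model case is
\begin{equation}\label{Yukawa}
V=-Q_0\frac{e^{-\mu_0|x|}}{|x|},\qquad W=Q_1\frac{e^{-\mu_1|x|}}{|x|},
\qquad Q_0,Q_1\in\R,\quad \mu_0,\mu_1\ge0 .
\end{equation}
It gives a mean-field description of an atom, screened by a plasma if $\mu_0,\mu_1>0$ and unscreened if $\mu_0=\mu_1=0$.

Suppose that the solution which behaves like $e^{it\Delta}\psi$ as $t\to-\infty$ behaves like $e^{it\Delta}\psi_+$ as $t\to+\infty$. The map $S:\psi\mapsto\psi_+$ is then called the scattering operator. For power nonlinearities, Strauss \cite{Strauss} recovered a coefficient from the expansion of $S(\varepsilon\psi)$ as $\varepsilon\to0$, and Weder \cite{Weder} recovered a linear potential as well. Chen--Murphy \cite{CM} treated a long-range cubic nonlinearity on the line.

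Let us recall what is known for (\ref{NLS}), beginning with $V=0$. Sasaki \cite{Sasaki12} recovered rapidly decaying kernels; see also Watanabe \cite{Wat19}. Campos--Killip--Murphy--Vi\c{s}an \cite{CKMV1,CKMV2} proved that $S$ determines every real kernel with $|W|\le C(|x|^{-2}+|x|^{-c})$, $2\le c<d$, in dimension $d\ge3$.

We turn to the case of unknown $V$. Watanabe \cite{Wat01} determined $V$ and the coupling constant of a given homogeneous kernel. Sasaki \cite{Sasaki08} reconstructed the four parameters in (\ref{Yukawa}) under the condition
\begin{equation}\label{small}
|Q_0|<\mu_0,\qquad \mu_1>0 .
\end{equation}
He first finds $V$ and the wave operators of $H=-\Delta+V$, then $Q_1/\mu_1^2$ by a scaling limit, and finally the binary digits of $Q_1$. For the Hartree--Fock system, Watanabe \cite{Wat21} recovered both potentials from a high-velocity expansion, assuming among other things that they are non-negative and satisfy monotonicity conditions.

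These arguments rest on global dispersive estimates, and (\ref{small}) serves to guarantee them for $e^{-itH}$. Such estimates fail as soon as $H$ has an eigenvalue, that is, as soon as the nucleus can bind an electron. The nonlinearity may then transfer mass to bound states, and one cannot count on the existence of $S$. Coulomb tails are a second obstacle. Our aim is to remove both restrictions, and to do so for general $V$ and $W$.

We fix some notation. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. We put $\br{f,h}=\int f\bar h$, $\br{x}=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. The unitary Fourier transform is $\hat f=\mathcal Ff$, and $\widetilde f=(2\pi)^{3/2}\hat f$. Let $\mathcal S_0=\{\phi;\ \hat\phi\in C_c^\infty(\R^3)\}$. Our assumption is that, for some $2<q<3$ and $a,b\in\R$,
\begin{equation}\label{A}
\begin{aligned}
V&=a\br{x}^{-1}+V_1+V_2, & &V_1\in L^{3/2}, & V_2&\in L^q,\\
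W&=b\br{x}^{-1}+W_1+W_2, & &W_1\text{ a finite signed measure}, & W_2&\in L^q,
\end{aligned}\tag{A}
\end{equation}
where all terms are real and $W_1,W_2$ are even. This covers the whole family (\ref{Yukawa}), short-range tails $O(|x|^{-1-\varepsilon})$ for every $\varepsilon>0$, and the cubic equation $W=\pm\delta$. We set $\sigma=(3-q)/100$ and
\[
E(u)=\|\nabla u\|^2+\int V|u|^2dx+\frac12\int(W*|u|^2)|u|^2dx .
\]

Let $\hat\psi\in C_c^\infty(\R^3\setminus\{0\})$. A distributional solution $u\in L^\infty(\R;H^1)\cap C(\R;L^2)$ of (\ref{NLS}) is an \emph{incoming solution with state $\psi$} if $E(u(t))\le\|\nabla\psi\|^2$ for all $t$ and
\begin{equation}\label{incoming}
\lim_{t\to-\infty}\big\|e^{it|\xi|^2-i\nu(\xi)\log|t|}\hat u(t)-\hat\psi\big\|=0,
\qquad \nu=\frac{a}{2|\xi|}+\frac b2\,|\xi|^{-1}*|\hat\psi|^2 .
\end{equation}
If $b\ne0$, we also require the norm in (\ref{incoming}) to be $O(|t|^{-\sigma})$. The logarithmic phase is the usual one \cite{Dollard,GO}, and it vanishes if $a=b=0$. No other real function $\nu$ on $\{\hat\psi\ne0\}$ gives a limit in $L^2$. Hence $u$ determines $\psi$ without prior knowledge of $a$ and $b$.

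An \emph{outgoing momentum distribution} of $u$ is a vague limit point of the measures $|\hat u(t,\xi)|^2d\xi$ as $t\to+\infty$. At least one always exists. If $u$ scatters, then the only one is $|\widehat{S\psi}|^2d\xi$. We shall use the states
\[
\phi_{\lambda,\omega}(x)=\lambda^{-1/2}e^{i\lambda\omega\cdot x}\phi(x),\qquad
\phi\in\mathcal S_0,\quad\omega\in\Sph,
\]
which tend to zero in $L^2$ as $\lambda\to\infty$. The direct problem is settled as follows.

\begin{theorem}\label{thm:direct}
Assume \eqref{A}.
\begin{enumerate}[(i)]
\item There is a set $\Omega\subset\Sph$ of full measure, independent of $W$, such that for $\omega\in\Omega$, $\phi\in\mathcal S_0$ and all large $\lambda$ an incoming solution with state $\phi_{\lambda,\omega}$ exists. If $V-a\br{x}^{-1}=O(|x|^{-\beta})$ at infinity with $\beta>3/q$, we can take $\Omega=\Sph$.
\item For \eqref{Yukawa} with $\mu_0,\mu_1>0$ this solution is unique. Under \eqref{small} it is the solution which defines the scattering operator of \cite{Sasaki08}.
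\end{enumerate}
\end{theorem}

For real $g\in C_c^\infty(\R^3)$, put $J[f]=2\Im\big(f\,\overline{g(D)f}\big)$ and define the iterated integrals
\begin{align*}
X_\omega(\phi,g)&=\frac12\int_\R\int_{\R^3}V(x+s\omega)J[\phi](x)\,dx\,ds,\\
Y_W(\phi,g)&=\int_\R\int_{\R^3}\big(W*|e^{it\Delta}\phi|^2\big)J[e^{it\Delta}\phi]\,dx\,dt .
\end{align*}

\begin{theorem}\label{thm:limit}
Assume \eqref{A}, and let $\omega\in\Omega$ and $\phi\in\mathcal S_0$. For each large $\lambda$, let $\mathfrak m_\lambda$ be any outgoing momentum distribution of any incoming solution with state $\phi_{\lambda,\omega}$. Then the above integrals converge, and
\begin{equation}\label{limit}
\begin{split}
\Lambda_\omega(\phi,g)&:=\lim_{\lambda\to\infty}\Big(\lambda^2\int g(\xi-\lambda\omega)\,d\mathfrak m_\lambda(\xi)-\lambda\int g|\hat\phi|^2d\xi\Big)\\
&\phantom{:}=X_\omega(\phi,g)+Y_W(\phi,g).
\end{split}
\end{equation}
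\end{theorem}

Fix a non-zero $\eta\in C_c^\infty(\{|\xi|<1\})$ with $\eta\ge0$, and define $f_\varepsilon$ by $\hat f_\varepsilon(\xi)=\eta(\xi/\varepsilon)$. The main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Under \eqref{A}, the limits \eqref{limit} determine $V$ and $W$, through the formulas \eqref{split}, \eqref{recV}, \eqref{rect} and \eqref{recW} below. In particular, suppose that two pairs satisfying \eqref{A} have a common outgoing momentum distribution for the state $\phi_{\lambda,\omega}$, for every $\phi\in\mathcal S_0$, almost every $\omega$ and a sequence $\lambda\to\infty$. Then the pairs are equal.
\item Let $V,W$ be given by \eqref{Yukawa}, with arbitrary $Q_0,Q_1\in\R$ and $\mu_0,\mu_1\ge0$. Let $0<\varepsilon\le1/10$, and let $g=1$ for $|\xi|\le1/10$ and $g=0$ for $|\xi|\ge1/2$. Put $\omega_0=(0,0,1)$, $\omega_1=(1,1,0)/\sqrt2$ and, for $j=1,2$,
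\begin{align*}
\phi^{0,j}&=(1+ie^{-ijx_1})f_\varepsilon, &
\alpha_{0,j}&=-\frac{\Lambda_{\omega_0}(\phi^{0,j},g)}{\int_\R|f_\varepsilon(s\omega_0)|^2ds},\\
\phi^{1,j}&=(1+e^{ijx_1}+e^{ijx_2}-ie^{ij(x_1+x_2)})f_\varepsilon, &
\alpha_{1,j}&=\frac{\Lambda_{\omega_1}(\phi^{1,j},g)}{Y_\delta(\phi^{1,j},g)} .
\end{align*}
Here $\delta$ is the Dirac mass, and both denominators are positive. For any one $\varepsilon$, these four numbers determine $V$ and $W$. For $l=0,1$, we have $Q_l=0$ if and only if $\alpha_{l,1}=0$, and otherwise
\begin{equation}\label{recQ}
Q_l=\frac3{4\pi}\lim_{\varepsilon\to0}\frac{\alpha_{l,1}\alpha_{l,2}}{\alpha_{l,1}-\alpha_{l,2}},
\qquad
\mu_l^2=\lim_{\varepsilon\to0}\frac{4\alpha_{l,2}-\alpha_{l,1}}{\alpha_{l,1}-\alpha_{l,2}} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
The operator $H$ may have infinitely many eigenvalues, or an eigenvalue or a resonance at zero. Even under (\ref{small}), we use only $|\widehat{S\psi}|$, and we find $W$ without first finding $V$ or the wave operators.
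\end{rem}

\begin{rem}
We do not prove asymptotic completeness, nor uniqueness of incoming solutions for general $V,W$; formula (\ref{limit}) needs neither. Tails longer than Coulomb are not treated. Neither are the non-even kernels and higher dimensions which \cite{CKMV2} allows when $V=0$.
\end{rem}

The proof compares the solution with a modified free wave whose momentum distribution is constant. We estimate the difference by the conservation laws alone, so it need not disperse. It turns out to enter the measurement only quadratically.

Several ingredients come from earlier work. The high-velocity limit, and the use of a commutator with momentum for long-range potentials, are due to Enss--Weder \cite{EW}. For the moving frame in a nonlinear setting, see Masaki--Zhao \cite{MZ}. Phases built from the solution itself appear in Hayashi--Naumkin \cite{HN}, and testing against approximate solutions in Ifrim--Tataru \cite{IT}. Solutions with prescribed asymptotics were obtained by compactness by Nakanishi \cite{Nak}. Superposed wave packets with different velocities are used in \cite{CKMV2}.

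The paper is arranged as follows. Section \ref{sec:prop} constructs the modified free wave. Section \ref{sec:direct} contains the main estimate and the proof of Theorem \ref{thm:direct}. Theorems \ref{thm:limit} and \ref{thm:main}(i) are proved in Section \ref{sec:main}, and are applied to the Yukawa family in Section \ref{sec:app}. The set $\Omega$ is studied in Appendix \ref{app}.

\section{Modified Propagator}\label{sec:prop}

Moving the parts of $V_2,W_2$ of modulus greater than one into $V_1,W_1$, we may assume that $V_2,W_2\in L^q\cap L^\infty$. For $K=1,2,\dots$, put $V_1^K=V_1\mathbf 1_{\{|V_1|>K\}}$, $V_2^K=V_1+V_2-V_1^K$ and
\begin{gather*}
m_1^K(y)=\|V_1^K(\cdot+y)\br{\cdot}^{-3/2}\|_{3/2},\qquad
m_2^K(y)=\|V_2^K(\cdot+y)\br{\cdot}^{-3/2}\|,\\
I_j^K(\omega)=\int_\R\br{s}^{2\sigma}m_j^K(s\omega)\,ds,\qquad j=1,2 .
\end{gather*}
We define $\Omega$ as the set of $\omega$ for which all $I_j^K(\omega)$ are finite. By Proposition \ref{prop:Omega}, it is as large as Theorem \ref{thm:direct} asserts. Dominated convergence gives $I_1^K(\omega)\to0$ as $K\to\infty$ for $\omega\in\Omega$. Therefore
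\begin{equation}\label{tau}
\tau_\lambda:=\inf_K\Big(I_1^K(\omega)+\lambda^{-1/2}\big(1+I_2^K(\omega)\big)\Big)\to0\quad\text{as }\lambda\to\infty .
\end{equation}

Fix $\omega\in\Omega$, $\phi\in\mathcal S_0$ and a ball $B$ containing the support of $\hat\phi$, and put $v=\lambda\omega$. We always take $\lambda$ large. Unless stated otherwise, constants and the lower bound on $\lambda$ are independent of $\lambda$, $t$, $K$ and the solution. They depend on $W$ only through $b$ and upper bounds for the total variation of $W_1$ and for $\|W_2\|_q+\|W_2\|_\infty$.

The substitution $u(t,x)=\lambda^{-1/2}e^{iv\cdot x-it\lambda^2}z(t,x-2tv)$ turns (\ref{NLS}) into
\begin{equation}\label{moving}
i\partial_tz=(-\Delta+P)z,\qquad P(t,x)=V(x+2tv)+\lambda^{-1}W*|z|^2 ,
\end{equation}
and we have
\begin{gather}
e^{it|\xi+v|^2}\hat u(t,\xi+v)=\lambda^{-1/2}e^{it|\xi|^2}\hat z(t,\xi),\label{hat}\\
\lambda E(u)=\mathcal E(t,z):=\|(D+v)z\|^2+\int V(x+2tv)|z|^2dx+\frac1{2\lambda}\int(W*|z|^2)|z|^2dx .\nonumber
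\end{gather}
Let $z\in L^\infty(I;H^1)\cap C(I;L^2)$ solve (\ref{moving}) on $I=(t_0,\infty)$, where $-\infty\le t_0<0$. Then $\partial_tz\in L^\infty(I;H^{-1})$. This justifies the differentiations of inner products below and shows that $\|z(t)\|$ is constant. We suppose that $\|z(t)\|=\|\phi\|$.

We replace the Coulomb parts of $P$ by slowly varying functions. Take a real $\chi\in C_c^\infty(\{|x|<1\})$ with $\chi=1$ for $|x|\le1/2$. Put $c_R(x)=(R^2+|x|^2)^{-1/2}$, $R(t)=\br{t}^{15/16}$ and
\[
\rho(t,x)=\begin{cases}|2t|^{-3}|\hat\phi(x/2t)|^2,&t<0,\\ |z(t,x)|^2,&t\ge0.\end{cases}
\]
Define $L=L_V+\lambda^{-1}L_W$ by
\[
L_V(t,x)=a\,\chi(x/\br{\lambda t})\br{x+2tv}^{-1},\qquad L_W(t)=b\,c_{R(t)}*\rho(t).
\]
Since $\br{x+2tv}\ge C^{-1}\br{\lambda t}$ on the support of the cutoff and $\|\rho(t)\|_1=\|\phi\|^2$,
\begin{equation}\label{Lbound}
|\partial_x^\alpha L_V|\le C_\alpha\br{\lambda t}^{-1-|\alpha|},\qquad
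|\partial_x^\alpha L_W|\le C_\alpha R(t)^{-1-|\alpha|}.
\end{equation}
We shall also use the scaling identity
\begin{equation}\label{cR}
\|c_0-c_R\|=CR^{1/2}.
\end{equation}

\begin{prop}\label{prop:phase}
There is a real function $\theta$ on $\R\times B$, independent of $z$ for $t\le0$, such that $\partial_t\theta(t,\xi)=L(t,2t\xi)$ for $t\neq0$ and
\begin{align}
&\theta(t,\xi)+\nu(\xi+v)\log|t|=O(|t|^{-1/32})\quad\text{as }t\to-\infty,\label{th1}\\
&|\partial_\xi^\alpha\theta(t,\xi)|\le C_\alpha\lambda^{-1/2}\br{t}^{(1+|\alpha|)/16}.\label{th2}
\end{align}
Here $\nu$ is the function in \eqref{incoming} for $\psi=\phi_{\lambda,\omega}$.
\end{prop}

\begin{proof}
We take $\theta=\theta_V+\lambda^{-1}\theta_W$. For $\xi\in B$ we have $L_V(t,2t\xi)=a\br{2t(\xi+v)}^{-1}$, which has the primitive
\[
\theta_V=\frac a{2|\xi+v|}\Big(\operatorname{arsinh}(2t|\xi+v|)+\log(4|\xi+v|)\Big).
\]
It equals $-a(2|\xi+v|)^{-1}\log|t|+O(t^{-2})$ as $t\to-\infty$. It is $O(\lambda^{-1}\log(\lambda\br t))$, together with each of its $\xi$-derivatives. For $t\le-1$, (\ref{cR}) gives
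\[
L_W(t,2t\xi)=\frac b{2|t|}\big(c_{R(t)/2|t|}*|\hat\phi|^2\big)(\xi)
=\frac b{2|t|}\big(c_0*|\hat\phi|^2\big)(\xi)+O(|t|^{-33/32})
\]
in every $C^k(B)$. Hence there is a primitive with $\theta_W=-\frac b2(c_0*|\hat\phi|^2)\log|t|+O(|t|^{-1/32})$ in $C^k(B)$ for $t\le-1$. For $t\ge-1$ we integrate the bound
$|\partial_\xi^\alpha(L_W(t,2t\xi))|\le C_\alpha\br t^{-1+(1+|\alpha|)/16}$, which follows from (\ref{Lbound}).
\end{proof}

For $f\in\mathcal S_0$ with $\hat f$ supported in $B$, we put
\[
w_f(t)=e^{it\Delta}e^{-i\theta(t,D)}f,\qquad w=w_\phi,\qquad r=z-w .
\]
Thus $|\hat w_f(t)|=|\hat f|$ and $i\partial_tw_f=(-\Delta+L(t,2tD))w_f$. Constants may now depend on $f$. By (\ref{th2}), the function $f^t=e^{-i\theta(t,D)}f$ satisfies
\begin{equation}\label{ft}
|\partial^\alpha_\xi\widehat{f^t}|\le C_\alpha\br t^{|\alpha|/8},\qquad
\|\br x^kf^t\|\le C_k\br t^{k/8}\quad(k=0,1,\dots).
\end{equation}

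\begin{prop}\label{prop:decay}
There is $C_0\ge1$ such that
\begin{gather}
|w_f(t,x)|\le C(\br t+|x|)^{-3/2},\qquad |w_f(t,x)|\le C|x|^{-4}\ \text{ if }|x|\ge C_0\br t,\label{decay}\\
\big\||w(t)|^2-\rho(t)\big\|_1\le C\br t^{-1/2}\quad\text{for }t<0.\label{density}
\end{gather}
\end{prop}

\begin{proof}
If $C_0$ is large and $|x|\ge C_0\br t$, the $\xi$-gradient of $x\cdot\xi-t|\xi|^2$ has length at least $|x|/2$ on $B$. Five integrations by parts and (\ref{ft}) give the second bound in (\ref{decay}). For $|t|\ge1$ we have
\begin{gather*}
|w_f(t,x)|=|2t|^{-3/2}\big|\mathcal F[e^{i|y|^2/4t}f^t](x/2t)\big|,\\
\big\|\mathcal F[(e^{i|y|^2/4t}-1)f^t]\big\|_{L^2\cap L^\infty}\le C|t|^{-1}\|\br y^4f^t\|\le C|t|^{-1/2}.
\end{gather*}
Since $|\widehat{f^t}|=|\hat f|$, we obtain $|w_f|\le C\br t^{-3/2}$ and (\ref{density}). Both are trivial for $|t|\le1$. The first bound in (\ref{decay}) follows.
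\end{proof}

The defect of $w_f$ as a solution of the linear equation with potential $P$ is
\[
e_f=(P-L(t,2tD))w_f=e_f^V+\lambda^{-1}e_f^W,
\]
where $e_f^V=(V(x+2tv)-L_V(t,2tD))w_f$ and $e_f^W=(W*|z|^2-L_W(t,2tD))w_f$.

\begin{prop}\label{prop:error}
For $h\in L^2\cap L^3$, $t\in I$ and every $K$,
\begin{align}
|\br{e_f^V,h}|&\le Cm_1^K(2tv)\|h\|_3+C\big(m_2^K(2tv)+\br{\lambda t}^{-3/2}\big)\|h\|,\label{eV}\\
|\br{e_f^W,h}|&\le C\br t^{-3/2}\|r\|_3^2\|h\|_3
+C\big(\br t^{-1-3\sigma}+|b|\mathbf 1_{\{t<0\}}\br t^{-1}\|r\|\big)\|h\|.\label{eW}
\end{align}
\end{prop}

\begin{proof}
(Step I.) We recall a standard estimate of long-range scattering theory (cf.\ \cite{DG}). If $\ell$ is smooth and bounded with all its derivatives and $F$ is a Schwartz function, then
\begin{equation}\label{BCH}
\|(\ell(x)-\ell(2tD))e^{it\Delta}F\|\le\|\nabla\ell\|_\infty\big\||x|F\big\|+|t|\,\|\Delta\ell\|_\infty\|F\| .
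\end{equation}
Indeed, let $t\neq0$ and $M_s=e^{is|x|^2/4t}$. Then $e^{-it\Delta}\ell(x)e^{it\Delta}=M_1^{-1}\ell(2tD)M_1$, and it suffices to integrate over $0\le s\le1$ the identity
\[
\frac d{ds}M_s^{-1}\ell(2tD)M_s=M_s^{-1}\big((\nabla\ell)(2tD)\cdot x+it(\Delta\ell)(2tD)\big)M_s .
\]
By (\ref{Lbound}), (\ref{ft}) and (\ref{BCH}), we may replace $L_V(t,2tD)$ and $L_W(t,2tD)$ by $L_V(t,x)$ and $L_W(t,x)$. The errors in $L^2$ are $O(\br{\lambda t}^{-15/8})$ and $O(\br t^{-7/4})$, respectively.

(Step II.) Since $|w_f|\le C\br x^{-3/2}$, the potentials $V_1^K$ and $V_2^K$ give the first two terms of (\ref{eV}). Moreover,
\[
\|(a\br{x+2tv}^{-1}-L_V)w_f\|\le C\|w_f\|_{L^2(|x|\ge\br{\lambda t}/2)}\le C\br{\lambda t}^{-5/2}.
\]
This follows from (\ref{decay}) if $\br{\lambda t}\ge2C_0\br t$. Otherwise $\br{\lambda t}\le4C_0$, provided $\lambda\ge4C_0$, and the bound is trivial. This proves (\ref{eV}).

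(Step III.) From $|z|^2\le2|w|^2+2|r|^2$, (\ref{decay}) and the H\"older and Young inequalities,
\begin{align*}
|\br{(W_1*|z|^2)w_f,h}|&\le C\br t^{-3/2}\big(\|w\|_4^2\|h\|+\|r\|_3^2\|h\|_3\big),\\
\|(W_2*|z|^2)w_f\|&\le\|W_2\|_q\|\phi\|^2\|w_f\|_{2q/(q-2)}\le C\br t^{-3/q}.
\end{align*}
It remains to treat
\[
b\,c_1*|z|^2-L_W=b\,(c_1-c_{R(t)})*\rho+b\,c_1*(|z|^2-\rho).
\]
By (\ref{cR}), the first term times $w_f$ has $L^2$ norm at most $CR(t)^{1/2}\br t^{-3/2}=C\br t^{-33/32}$. The second term vanishes for $t\ge0$. Splitting the integral at $|x-y|=\br t$, we find $\sup_y\|c_1(\cdot-y)w_f\|\le C\br t^{-1}$. For $t<0$, the Minkowski inequality and (\ref{density}) now give
\[
\|(c_1*(|z|^2-\rho))w_f\|\le C\br t^{-1}\big\||z|^2-\rho\big\|_1\le C\br t^{-1}\big(\|r\|+\br t^{-1/2}\big).
\]
Since $1+3\sigma<\min\{3/q,33/32\}$, we obtain (\ref{eW}).
\end{proof}

\section{Direct Problem}\label{sec:direct}

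The next estimate takes the place of the dispersive estimate for $e^{-itH}$. Let $\gamma\in\{0,\sigma,2\sigma\}$, with $\gamma\ne0$ if $b\ne0$, and put $\kappa(t)=(1+\max\{-t,0\})^\gamma$.

\begin{prop}\label{prop:key}
Let $z$, $r$ and $f$ be as in Section \ref{sec:prop}. Suppose that $\mathcal E(t,z(t))\le\|(D+v)\phi\|^2+1$ on $I$ and that $\kappa(t)\|r(t)\|^2\to0$ as $t\downarrow t_0$. Then, for large $\lambda$, we have $\sup_I\|\nabla r\|\le C\lambda^{1/2}$ and
\begin{equation}\label{key}
\sup_I\big(\lambda\kappa\|r\|^2+\|r\|_3^2\big)+\lambda\int_I|\br{e_f,r}|\,dt\le C\tau_\lambda^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $N(T)=\sup_{t_0<t\le T}(\lambda^{1/2}\|r(t)\|+\|r(t)\|_3)$. Since $r$ is bounded in $H^1$ and continuous in $L^2$, the function $N$ is continuous and tends to zero as $T\downarrow t_0$. Fix $T$ with $N=N(T)\le1$, and let $t\le T$.

(Step I.) Since $\|z\|=\|w\|$ and $|\hat w|=|\hat\phi|$, the terms containing $|v|^2$ cancel in the difference of the kinetic energies:
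\begin{align*}
\|(D+v)z\|^2-\|(D+v)\phi\|^2
&=\|\nabla r\|^2+2\br{v\cdot Dr,r}+2\Re\br{(D^2+2v\cdot D)w,r}\\
&\ge\|\nabla r\|^2-2\lambda\|\nabla r\|\|r\|-C\lambda\|r\| .
\end{align*}
As $V\in L^{3/2}+L^\infty$ has form bound zero relative to $-\Delta$, we have
\[
\int|V(x+2tv)||z|^2dx\le\tfrac14\|\nabla r\|^2+C .
\]
The quartic term of $\mathcal E$ has modulus at most $C\lambda^{-1}(1+\|z\|_3^2\|z\|_6^2)\le C\lambda^{-1}(1+\|\nabla r\|^2)$. The energy inequality and the Sobolev inequality therefore give
\begin{equation}\label{grad}
\|\nabla r\|\le C(1+\lambda\|r\|),\qquad
\|r\|_3^2\le C\|r\|\|\nabla r\|\le C(\lambda^{-1}+\lambda\|r\|^2).
\end{equation}

(Step II.) We have $i\partial_tr=(-\Delta+P)r+e_\phi$ with $P$ real. Hence $\frac d{dt}\|r\|^2=2\Im\br{e_\phi,r}$. By Proposition \ref{prop:error},
\begin{equation}\label{er}
\lambda|\br{e_f,r}|\le CA_K(t)+C|b|\mathbf 1_{\{t<0\}}\frac{\|r\|^2}{1+|t|},
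\end{equation}
where
\[
A_K=\lambda m_1^K(2tv)N+\big(\lambda m_2^K(2tv)+\lambda\br{\lambda t}^{-3/2}+\br t^{-1-3\sigma}\big)\lambda^{-1/2}N+\br t^{-3/2}N^3 .
\]
Since $\kappa\le C\br t^{2\sigma}\le C\br{2\lambda t}^{2\sigma}$, we see from (\ref{tau}) that
\[
\inf_K\int_\R\kappa A_K\,dt\le C(\tau_\lambda N+N^3).
\]
For $t<0$, the derivative of $\lambda\kappa\|r\|^2$ contains the term $-\lambda\gamma\kappa\|r\|^2/(1+|t|)$. For large $\lambda$, half of it absorbs the contribution of the last term in (\ref{er}) with $f=\phi$. Integrating from $t_0$, we obtain
\begin{equation}\label{mass}
\lambda\kappa(t)\|r(t)\|^2+\frac{\lambda\gamma}2\int_{t_0}^{\min\{t,0\}}\frac{\kappa(s)\|r(s)\|^2}{1+|s|}\,ds\le C(\tau_\lambda N+N^3).
\end{equation}

(Step III.) Since $\lambda^{-1}\le\tau_\lambda^2$, (\ref{grad}) and (\ref{mass}) show that $N^2\le C(\tau_\lambda^2+\tau_\lambda N+N^3)$ whenever $N\le1$. Thus there is a constant $N_0>0$ such that $N\le N_0$ implies $N\le C\tau_\lambda$. By (\ref{tau}) and continuity, $N(T)\le C\tau_\lambda$ for all $T$ if $\lambda$ is large. Substituting this into (\ref{grad}), (\ref{mass}) and the integral of (\ref{er}) proves all the assertions.
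\end{proof}

By (\ref{hat}) and (\ref{th1}), condition (\ref{incoming}) is equivalent to $\|r(t)\|\to0$ as $t\to-\infty$, and the additional rate is equivalent to $\|r(t)\|=O(|t|^{-\sigma})$. Hence Proposition \ref{prop:key} applies on $I=\R$ to \emph{every} incoming solution with state $\phi_{\lambda,\omega}$, with $\gamma=0$ if $b=0$ and $\gamma=\sigma$ otherwise.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
(i) Fix a large $\lambda$. Let $\zeta_n\ge0$ be even mollifiers, and replace $W$ by
\[
W^{(n)}=b\br x^{-1}+(W_1+W_2)*\zeta_n .
\]
This kernel and its gradient are bounded. Hence the nonlinearity is locally Lipschitz on $H^1$, with norm at most $C_n\|u\|^2\|u\|_{H^1}$. The form sum $H$ generates a strongly continuous group on its form domain $H^1$. The regularized equation therefore has global solutions in $H^1$, which conserve mass and energy and are bounded in $H^1$.

Let $z_n$ be the solution in the moving frame with $z_n(-n)=w(-n)$. Recall that for $t\le0$ the function $w(t)$ depends neither on the solution nor on $n$. Since $\|w(-n)\|_p\to0$ for every $p>2$, the energy of $z_n$ tends to $\|(D+v)\phi\|^2$. We apply Proposition \ref{prop:key} with $t_0=-n$ and $\gamma=2\sigma$. Its constants are uniform in $n$. Thus $z_n$ is bounded in $H^1$ and $\partial_tz_n$ in $H^{-1}$, uniformly for $t>-n$ and large $n$, and
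\[
\|z_n(t)-w(t)\|\le C\br t^{-\sigma},\qquad -n\le t\le0 .
\]
By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges to some $z$, weakly in $H^1$ and strongly in $L^4_{\rm loc}$ for each $t$. The limit satisfies the same bounds, and so is continuous in $L^2$.

For $h\in C_c^\infty$ we have
\[
\br{(W^{(n)}*|z_n|^2)z_n,h}=\int|z_n|^2\,\big(W^{(n)}*(z_n\bar h)\big)\,dx .
\]
The first factor converges to $|z|^2$ weakly in $L^{4/3}$, and the second to $W*(z\bar h)$ strongly in $L^4$. Both are bounded uniformly in $t$. Hence $z$ solves (\ref{moving}). Its $L^2$ norm is constant, and equals $\|\phi\|$ by the behavior at $-\infty$. It follows that $z_n(t)\to z(t)$ strongly in $L^2\cap L^4$. The quartic part of the energy therefore converges, and the quadratic part is lower semicontinuous. We conclude that $\mathcal E(t,z(t))\le\|(D+v)\phi\|^2$, so $z$ gives an incoming solution.

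(ii) Put $\psi=\phi_{\lambda,\omega}$ and $u_0=e^{it\Delta}\psi$, and let $u_1$ be an incoming solution with state $\psi$. Write $\Phi_j=W*|u_j|^2$. Let $u_2\in C(\R;L^2)$ be any solution of the Duhamel equation for the group $e^{-itH}$ such that $\Phi_2u_2\in L^1_{\rm loc}(\R;L^2)$ and $\|u_2-u_0\|\to0$ at $-\infty$. This class contains all incoming solutions with state $\psi$ and the solution of \cite[Theorem 1.1]{Sasaki08}. We show that $u_2=u_1$; constants may here depend on the solutions.

Since $\hat\psi$ vanishes near zero, $V$ decays exponentially and $V,W\in L^1\cap L^2$, non-stationary phase and the free decay estimate give $\|Vu_0\|+\|\Phi_0u_0\|\le C\br t^{-3}$. As $\Phi_j$ is real, for $t\le0$ and $j=1,2$ we have
\[
\frac d{dt}\|u_j-u_0\|\le\|(V+\Phi_j)u_0\|\le C\br t^{-3}+C\br t^{-3/2}\|u_j-u_0\| .
\]
Hence $\|u_j-u_0\|=O(t^{-2})$ at $-\infty$. Put $h=u_2-u_1$, so that $\Phi_2-\Phi_1=W*|h|^2+2\Re W*(h\bar u_1)$. By the Hardy inequality, $\sup_y\|W(\cdot-y)u_1\|\le C$. Thus
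\[
\|(W*|h|^2)u_1\|\le C\|h\|^2,\qquad \|W*(h\bar u_1)\|_{L^2\cap L^\infty}\le C\|h\| ,
\]
and consequently
\[
\frac d{dt}\|h\|\le\|(\Phi_2-\Phi_1)u_1\|\le C\big(\|h\|+\|u_0\|_\infty+\|u_1-u_0\|\big)\|h\| .
\]
The coefficient is locally bounded and integrable at $-\infty$. The Gronwall inequality gives $h=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:limit} and \ref{thm:main}(i)}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $G=g(D)$, so that $Gw=w_{G\phi}$. By (\ref{hat}), it suffices to show that
\begin{equation}\label{goal}
\lambda\big(\br{Gz(T),z(T)}-\br{G\phi,\phi}\big)\to X_\omega(\phi,g)+Y_W(\phi,g)
\quad\text{as }\min\{\lambda,T\}\to\infty .
\end{equation}
Since $|\hat w|=|\hat\phi|$, we have
\begin{equation}\label{expand}
\br{Gz,z}-\br{G\phi,\phi}=2\Re\br{r,Gw}+\br{Gr,r}.
\end{equation}
The equations for $r$ and $Gw$ give
\[
\frac d{dt}\br{r,Gw}=-i\br{e_\phi,Gw}-i\br{r,e_{G\phi}} .
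\]
By (\ref{key}), the left side of (\ref{goal}) therefore equals
\begin{equation}\label{two}
\lambda\int_{-\infty}^T2\Im\br{e_\phi^V,Gw}\,dt+\int_{-\infty}^T2\Im\br{e_\phi^W,Gw}\,dt+O(\tau_\lambda^2),
\end{equation}
uniformly in $T$. The operators $L_V(t,2tD)$, $L_W(t,2tD)$ and $G$ are real Fourier multipliers. Hence the first two do not contribute to the imaginary parts:
\begin{align*}
2\Im\br{e_\phi^V,Gw}&=\int V(x+2tv)J[w(t)]\,dx,\\
2\Im\br{e_\phi^W,Gw}&=\int|z(t)|^2\,\big(W*J[w(t)]\big)\,dx .
\end{align*}

In the first integral of (\ref{two}) we put $s=2\lambda t$. For fixed $s$, (\ref{th2}) shows that $w(s/2\lambda)\to\phi$ in the Schwartz space. By (\ref{eV}), the new integrand is bounded by the integrable function $C(m_1^1(s\omega)+m_2^1(s\omega)+\br s^{-3/2})$. So the first term tends to $X_\omega(\phi,g)$.

For fixed $t$, we have $w(t)\to e^{it\Delta}\phi$ in the Schwartz space and $z(t)\to e^{it\Delta}\phi$ in $L^2$. Thus $W*J[w(t)]$ converges in $L^\infty$ and $|z(t)|^2$ in $L^1$. By (\ref{eW}) and (\ref{key}), the second integrand is bounded by $C\br t^{-1-\sigma/2}$. So the second term tends to $Y_W(\phi,g)$. This proves (\ref{goal}) and the convergence of the integrals.
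\end{proof}

\begin{rem}
If $a=b=0$, the outgoing wave can be defined as a weak limit, as in Tao \cite{Tao}. In this case $\theta=0$, and for every $f\in\mathcal S_0$ the derivative $\frac d{dt}\br{z,e^{it\Delta}f}=-i\br{z,e_f}$ is integrable by Proposition \ref{prop:error}. Hence $e^{-it\Delta}z(t)$ has a weak limit $z_+$, and $e^{-it\Delta}u(t)$ has a weak limit $\psi_+$. We have $\lambda\|z_+-\phi\|^2\le C\tau_\lambda^2$ and $\br{z_+-\phi,G\phi}=\lim_{t\to\infty}\br{r,Gw}$. Comparing with (\ref{expand}), we see that (\ref{limit}) also holds with $\mathfrak m_\lambda=|\hat\psi_+|^2d\xi$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
As $X_\omega$ is quadratic and $Y_W$ is quartic in $\phi$,
\begin{equation}\label{split}
Y_W(\phi,g)=\tfrac12\Lambda_\omega(\sqrt2\phi,g)-\Lambda_\omega(\phi,g),\qquad X_\omega=\Lambda_\omega-Y_W .
\end{equation}
It is enough to find the distributions $\widetilde V$ and $\widetilde W$ on $\R^3\setminus\{0\}$. Indeed, two candidates then differ by a polynomial. By (\ref{A}), its convolution with every test function belongs to $L^4$, so it vanishes.

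(Step I: the potential $V$.) Given $k\ne0$, take $0<\varepsilon<|k|/4$, and let $g=1$ for $|\xi|\le\varepsilon$ and $g=0$ for $|\xi|\ge2\varepsilon$. Put
\[
F=e^{-ik\cdot x}|f_\varepsilon|^2,\qquad U(y)=\int V(x+y)F(x)\,dx .
\]
Then $\widetilde U(p)=\widetilde V(p)\widetilde F(-p)$, where $\widetilde F\in C_c^\infty(\R^3\setminus\{0\})$ and $\widetilde F(-k)>0$. The Fourier transform of $\br x^{-1}$ is smooth away from zero, so the Coulomb part of $U$ is a Schwartz function. Hence $U\in L^q\cap L^\infty$.

Let $\phi_{c,y}$ be the translate by $y$ of $(1+ce^{-ik\cdot x})f_\varepsilon$, where $c\in\{1,i\}$. Then $J[\phi_{c,y}]=2\Im(cF(\cdot-y))$, and thus
\begin{equation}\label{Xray}
X_\omega(\phi_{c,y},g)=\int_\R\Im\big(cU(y+s\omega)\big)\,ds .
\end{equation}
Since $q<3$, the integral $|x|^{-2}*U$ converges absolutely. Polar coordinates give
\begin{equation}\label{recV}
\int_{\Sph}\big(X_\omega(\phi_{i,y},g)+iX_\omega(\phi_{1,y},g)\big)\,d\omega
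=2(|x|^{-2}*U)(y)=4\pi^2(|D|^{-1}U)(y).
\end{equation}
Applying $|D|$, we obtain $U$, and hence $\widetilde V$ near $k$.

(Step II: the potential $W$.) Let
\[
\Sigma=\{(p,p')\in(\R^3\setminus\{0\})^2;\ p\cdot p'=0\},
\]
with the smooth positive measure $d\Sigma=\delta(p\cdot p')\,dp\,dp'$. Both projections of $\Sigma$ to $\R^3\setminus\{0\}$ are submersions. Therefore
\[
\Theta(p,p')=\widetilde W(p)+\widetilde W(p')
\]
is a well-defined distribution on $\Sigma$.

Fix $(k,k')\in\Sigma$ and $0<\varepsilon<\min\{|k|,|k'|\}/4$, and put $k_0=0$, $k_1=k$, $k_2=k'$, $k_3=k+k'$. Let $\phi=\sum_{j=0}^3\phi_j$, where $\phi_j\in\mathcal S_0$ has Fourier support within distance $\varepsilon$ of $k_j$. Choose $g$ equal to one on the support of $\hat\phi_0$ and zero on the other three supports. With $u_j=e^{it\Delta}\phi_j$, we have
\[
Y_W(\phi,g)=\int_\R\sum_{j,l,n}2\Im\int\big(W*(u_j\bar u_l)\big)u_n\bar u_0\,dx\,dt .
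\]
The inner integral vanishes unless $|k_j-k_l+k_n|\le4\varepsilon$, that is, unless $k_j-k_l+k_n=0$. The solutions $(j,l,n)$ are those of the forms $(l,l,0)$ and $(0,l,l)$, together with $(1,3,2)$ and $(2,3,1)$. The first two forms give real integrals, because $W$ is real and even. We claim that the remaining two give
\begin{equation}\label{rect}
Y_W(\phi,g)=\frac1{4\pi^2}\Im\int_\Sigma\Theta\,\Gamma\,d\Sigma,
\end{equation}
where
\[
\Gamma(p,p')=\int\hat\phi_1(\xi+p)\hat\phi_2(\xi+p')\overline{\hat\phi_3(\xi+p+p')\hat\phi_0(\xi)}\,d\xi .
\]
If $W$ is a Schwartz function, the Plancherel theorem shows that the sum of the two inner integrals is
\[
(2\pi)^{-3}\iint e^{2itp\cdot p'}\big(\widetilde W(p)+\widetilde W(p')\big)\Gamma(p,p')\,dp\,dp' .
\]
Integration in $t$ replaces the exponential by $\pi\delta(p\cdot p')$, which proves (\ref{rect}). For general $W$, note that $u_j\bar u_l$ is a Schwartz function of $(t,x)$ when $j\ne l$. Indeed, its spatial Fourier transform is
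\[
(2\pi)^{-3/2}\int e^{-it(|p|^2+2p\cdot\xi)}\hat\phi_j(\xi+p)\overline{\hat\phi_l(\xi)}\,d\xi,
\]
which is supported in a compact set of $p\ne0$, so that we can integrate by parts in $\xi$. Thus the two terms, as well as the right side of (\ref{rect}), are sequentially continuous in $W\in\mathcal S'$. The claim follows by approximation.

Multiplying $\phi_1$ by $i$, we also obtain the real part of $\int\Theta\Gamma\,d\Sigma$. Translating $\phi_1$, $\phi_2$ and $\phi_0$ by $y$, $y'$ and $y+y'$, respectively, multiplies $\Gamma$ by $e^{-i(y\cdot p+y'\cdot p')}$. Hence (\ref{rect}) gives the Fourier transform on $\R^6$ of the compactly supported distribution $\Theta\Gamma\,d\Sigma$. For $\phi_j=e^{ik_j\cdot x}f_\varepsilon$ we have $\Gamma(k,k')>0$. Thus $\Theta$ is known near $(k,k')$, and so on all of $\Sigma$.

Finally, on the manifold of triples $(p,p',p'')$ of mutually orthogonal non-zero vectors,
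\begin{equation}\label{recW}
2\widetilde W(p)=\Theta(p,p')+\Theta(p,p'')-\Theta(p',p'').
\end{equation}
All the projections involved are surjective submersions, so their pull-backs are defined and injective on distributions. Hence (\ref{recW}) determines $\widetilde W$ on $\R^3\setminus\{0\}$.
\end{proof}

\section{Application}\label{sec:app}

We now specialize to the family (\ref{Yukawa}). Here $\Omega=\Sph$, and for $p\ne0$
\[
\widetilde V(p)=-\frac{4\pi Q_0}{\mu_0^2+|p|^2},\qquad\widetilde W(p)=\frac{4\pi Q_1}{\mu_1^2+|p|^2}.
\]
The states in Theorem \ref{thm:main}(ii) are chosen so that each of them detects only one potential.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $\widetilde F\in C_c^\infty(\R^3\setminus\{0\})$, Fourier inversion gives
\begin{equation}\label{slice}
\int_\R\int V(x+s\omega)F(x)\,dx\,ds=(2\pi)^{-2}\int_{\omega^\perp}\widetilde V(p)\widetilde F(-p)\,dp .
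\end{equation}

The state $\phi^{0,j}$ is of the form used in Step II of the last proof, with $\phi_2=\phi_3=0$. Hence $Y_W(\phi^{0,j},g)=0$. With $k=(j,0,0)\in\omega_0^\perp$, (\ref{Xray}) and (\ref{slice}) give
\[
\Lambda_{\omega_0}(\phi^{0,j},g)=(2\pi)^{-2}\int_{\omega_0^\perp}\widetilde V(p)\,\widetilde{|f_\varepsilon|^2}(k-p)\,dp .
\]
The weight multiplying $\widetilde V$ is non-negative, because $\hat f_\varepsilon\ge0$. It is supported in $|p-k|\le2\varepsilon$, and its total mass is $\int|f_\varepsilon(s\omega_0)|^2ds>0$.

The Fourier support of $J[\phi^{1,j}]$ lies within $2\varepsilon$ of the points $\pm(j,0,0)$, $\pm(0,j,0)$ and $\pm(j,j,0)$. It does not meet $\omega_1^\perp$, so $X_{\omega_1}(\phi^{1,j},g)=0$ by (\ref{slice}). For this state the function $\Gamma/i$ in (\ref{rect}) is non-negative, and it is positive at $((j,0,0),(0,j,0))$. Hence $Y_\delta(\phi^{1,j},g)>0$, and $\alpha_{1,j}$ is the mean of $\Theta/2$ with respect to $(\Gamma/i)\,d\Sigma$.

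We have shown that, for $l=0,1$ and $j=1,2$,
\begin{equation}\label{mean}
\alpha_{l,j}=\int\frac{4\pi Q_l}{\mu_l^2+|p|^2}\,d\pi_{l,j}(p),
\end{equation}
where $\pi_{l,j}$ is a known probability measure supported in $j-2\varepsilon\le|p|\le j+2\varepsilon$. In particular, $\alpha_{l,1}=0$ if and only if $Q_l=0$.

Suppose that $Q_l\ne0$. The function $\mu\mapsto(\mu^2+9/4)/(\mu^2+|p|^2)$ on $[0,\infty)$ is strictly decreasing for $p$ in the support of $\pi_{l,1}$, and strictly increasing for $p$ in the support of $\pi_{l,2}$. Thus $\alpha_{l,1}/\alpha_{l,2}$ is a known strictly decreasing function of $\mu_l$. It determines $\mu_l$, and then (\ref{mean}) determines $Q_l$. Finally, $\alpha_{l,j}\to4\pi Q_l/(\mu_l^2+j^2)$ as $\varepsilon\to0$. Solving these two relations for $Q_l$ and $\mu_l^2$ gives (\ref{recQ}).
\end{proof}

\appendix
\section{Some Norms of the Potential along Lines}\label{app}

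\begin{prop}\label{prop:Omega}
The set $\Omega$ has full measure in $\Sph$. If $V-a\br x^{-1}=O(|x|^{-\beta})$ at infinity with $\beta>3/q$, the decomposition \eqref{A} can be chosen so that $\Omega=\Sph$.
\end{prop}

\begin{proof}
We have $(m_1^K)^{3/2}=|V_1^K|^{3/2}*\br\cdot^{-9/4}$ and $(m_2^K)^2=|V_2^K|^2*\br\cdot^{-3}$, with $V_2^K\in L^q$. By the Young inequality, $m_1^K\in L^p$ for $2<p\le\infty$ and $m_2^K\in L^p$ for $q<p\le\infty$. Choose $p>q$ with $2\sigma<3/p-1$. Then $\br y^{2\sigma}|y|^{-2}\in L^1+L^{p/(p-1)}$, so that
\[
\int_{\Sph}I_j^K(\omega)\,d\omega=2\int_{\R^3}m_j^K(y)\br y^{2\sigma}|y|^{-2}dy<\infty .
\]
There are only countably many pairs $(j,K)$, and the first assertion follows.

For the second, we may assume that $\beta<3/2$. Take $V_1$ with compact support and $|V_2|\le C\br x^{-\beta}$. Then $m_1^K\le C\br y^{-3/2}$ and $(m_2^K)^2\le C_K\br y^{-2\beta}\log(2+|y|)$. Since $\beta>1+2\sigma$, all $I_j^K(\omega)$ are finite.
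\end{proof}

\end{document}
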